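\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{PropA}{Proposition A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\numberwithin{equation}{section}

\begin{document}

\title[The toric Log-Lipschitz theorem]{A short proof of the Log-Lipschitz theorem in toric pluripotential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coman, Guedj, Sahin and Zeriahi proved that a toric quasiplurisubharmonic function of full mass has a Log-Lipschitz Legendre transform exactly when its Monge-Amp\`ere measure satisfies an exponential integrability condition. We give a short proof, which replaces their Orlicz space estimates by the tangent plane inequality, summed along one sequence of points. We also reprove their characterization of full mass, and show that in every dimension the Log-Lipschitz condition is equivalent to H\"older continuity of the potential.
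\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $(X,\omega)$ be a toric compact K\"ahler manifold with open orbit $T=(\C^*)^n$, and put $L(z)=(\log|z_1|,\ldots,\log|z_n|)$. On $T$ we have $\omega=dd^cF_0\circ L$, with $F_0$ smooth and strictly convex on $\R^n$. The image of $\nabla F_0$ is the interior of a Delzant polytope
$$P=\{s\in\R^n:\ \ell_i(s)=\langle s,u_i\rangle-\lambda_i\geq0,\ 1\leq i\leq d\},$$
where the $u_i\in\Z^n$ are the primitive inward normals to the facets. We write $F_P(x)=\max_{s\in P}\langle x,s\rangle$.

Let $PSH_{tor}(X,\omega)$ be the set of $(S^1)^n$-invariant $\omega$-plurisubharmonic ($\omega$-psh) functions, and let $\E_{tor}(X,\omega)$ consist of those of full mass (see Section \ref{S:classes}). Each $\f\in PSH_{tor}(X,\omega)$ determines a convex function $F_\f:\R^n\to\R$, through $\f=(F_\f-F_0)\circ L$, and its Legendre transform
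$$G_\f(s)=\sup_{x\in\R^n}\big(\langle x,s\rangle-F_\f(x)\big).$$
A function $G$ is \emph{Log-Lipschitz} on $P$ if it is finite there and, for some $C>0$,
$$|G(s)-G(t)|\leq C\|s-t\|\log\frac{C}{\|s-t\|}\qquad\text{for all }s\neq t\text{ in }P.$$
The model case is Guillemin's potential $\frac12\sum\ell_i\log\ell_i$ \cite{Gui94}.

The aim of this note is to give a simpler proof of the main results of Coman, Guedj, Sahin and Zeriahi \cite{CGSZ}, above all of Theorem C below. We keep their lettering, and state the results in the complete form of \cite[Proposition 3.2, Theorems 3.6 and 4.4]{CGSZ}.

\begin{PropA}
For a convex function $F:\R^n\to\R$ with Legendre transform $G$, these conditions are equivalent:

(i) $F=F_\f$ for some $\f\in PSH_{tor}(X,\omega)$;

(ii) $F-F_P$ is bounded above;

(iii) $G=+\infty$ outside $P$;

(iv) every subgradient of $F$ lies in $P$.
\end{PropA}

\begin{ThmB}
For $\f\in PSH_{tor}(X,\omega)$, these conditions are equivalent:

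(i) $\f\in\E_{tor}(X,\omega)$;

(ii) $G_\f<+\infty$ on $\inte P$;

(iii) the real Monge-Amp\`ere measure of $F_\f$ has total mass $n!\vol(P)$;

(iv) for each $\e>0$, $\f(z)\geq-\e\max_i\big|\log|z_i|\big|$ outside a compact subset of $T$;

(v) all Lelong numbers of $\f$ vanish;

(vi) the Lelong numbers of $\f$ vanish at the fixed points of the torus action.
\end{ThmB}

\begin{ThmC}
For $\f\in\E_{tor}(X,\omega)$, these conditions are equivalent:

(i) for some $\e>0$, $e^{-\e\psi}\in L^1(MA(\f))$ for all $\psi\in PSH_{tor}(X,\omega)$;

(ii) for some $\e>0$, $e^{\e\|\nabla G_\f\|}\in L^1(P)$;

(iii) $G_\f$ is Log-Lipschitz on $P$;

(iv) for some $C>0$, $\|\nabla G_\f(s)\|\leq C\log\big(C/\dist(s,\partial P)\big)$ a.e.\ in $P$.
\end{ThmC}

The difficulty in Theorem C is the implication $(ii)\Rightarrow(iii)$. In \cite[Lemma 4.2, Proposition 4.3]{CGSZ} it is treated as a Sobolev embedding, valid without convexity. The gradient is integrated over a double cone, the H\"older-Young inequality is applied in a pair of Orlicz spaces, and the Orlicz norm of a singular kernel is computed. General embeddings of this kind are studied in \cite{Cia96}.

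We use convexity instead. The increment $G(s)-G(t)$ is at most $\|s-t\|$ times the size of the gradient at the \emph{single point} $s$. It is therefore enough to find a sequence of points with small gradient that converges geometrically to a given point, and the pigeonhole principle provides one. Nothing has to be integrated along segments, and boundary points need no separate treatment. The whole argument is Proposition \ref{P:chain}. Summing over dyadic scales is a classical device, familiar from the lemmas of Morrey and Campanato. The other, easy, implications in Theorem C are proved essentially as in \cite{CGSZ}.

Theorem C depends on Theorem B, whose proof in \cite{CGSZ} goes through weighted energy classes, a comparison lemma for total masses and Guillemin's formula. We need none of these, since each condition says that the convex set $\{G_\f<+\infty\}$ is dense in $P$. This point of view is not new. The closure of that set is the Newton body, used systematically in \cite{Xia26} and, for local singularities, in \cite{Gue12,KR18}. Its relation to the Monge-Amp\`ere mass appears in \cite[Section 2]{BB13}.

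We end with a complement, which the preceding proofs do not use. It is suggested in \cite[Remark 4.5]{CGSZ}, where the case $n=1$ is noted.

\begin{ThmD}
A function $\f\in\E_{tor}(X,\omega)$ satisfies the conditions of Theorem C if and only if it is H\"older continuous on $X$.
\end{ThmD}

The ``if'' part is due to Dinh, Nguy\^en and Sibony \cite{DNS10}. The closest earlier converse that we know is \cite[Theorem C]{DDGHKZ}, for measures with finitely many isolated singularities of radial or toric type.

Sections \ref{S:classes} and \ref{S:convex} recall the standard facts that we use. Proposition A and Theorem B are proved in Section \ref{S:toric}, and Theorems C and D in Section \ref{S:reg}. No result of \cite{CGSZ} is assumed.

\section{Finite energy classes}\label{S:classes}

We normalize $dd^c=\frac i\pi\partial\overline\partial$. For a locally bounded psh function $h$, the Bedford-Taylor measure $(dd^ch)^n$ is defined locally, does not charge proper analytic subsets, and is weakly continuous under locally uniform convergence \cite{BT82}. Following \cite{GZ07}, we associate to an $\omega$-psh function $\f$ the increasing limit
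$$\mu_\f=\lim_{j\to\infty}\mathbf 1_{\{\f>-j\}}\big(\omega+dd^c\max(\f,-j)\big)^n.$$
By definition, $\f$ has \emph{full mass}, or belongs to $\E(X,\omega)$, if $\mu_\f(X)=\int_X\omega^n$. One then writes $MA(\f)=\mu_\f$.

In a chart $\zeta$, the Lelong number of $\f$ at $p$ is
$$\nu(\f,p)=\lim_{r\to0}\frac{1}{\log r}\,\sup\big\{\f(\zeta):\ \max_i|\zeta_i-\zeta_i(p)|\leq r\big\}.$$

\section{Facts on convex functions}\label{S:convex}

Let $F:\R^n\to\R$ be convex, let $G$ be its Legendre transform, and set $\Delta=\{G<+\infty\}$. We write $\nabla F(x)$ for the set of subgradients at $x$, and identify it with the gradient where $F$ is differentiable. The following facts are in \cite{Roc70}. The function $G$ is convex and lower semicontinuous, and it is continuous and a.e.\ differentiable on $\inte\Delta$. Moreover
$$F(x)=\sup_{s\in\Delta}\big(\langle x,s\rangle-G(s)\big),\qquad s\in\nabla F(x)\Longleftrightarrow x\in\nabla G(s),$$
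and in particular $\nabla F(\R^n)\subset\Delta$.

The real Monge-Amp\`ere measure is $MA_\R(F)(E)=n!\vol(\nabla F(E))$. It has density $n!\det D^2F$ if $F$ is smooth, and it is weakly continuous under locally uniform convergence \cite[Chapter 1]{Gut01}. The next formula is well known (see \cite[Section 2]{BB13}).

\begin{Lemma}\label{L:push}
We have $L_*(dd^cF\circ L)^n=MA_\R(F)=n!\,(\nabla G)_*\big(dV|_{\inte\Delta}\big)$, where $dV$ is Lebesgue measure.
\end{Lemma}

\begin{proof}
If $F$ is smooth and $z_j=e^{x_j+i\theta_j}$, then
$$dd^cF\circ L=\frac1{2\pi}\sum_{j,k}\frac{\partial^2F}{\partial x_j\partial x_k}\,dx_j\wedge d\theta_k.$$
Taking the $n$-th power and integrating in $\theta$ gives the first equality. It extends to all $F$ by mollification, since $L$ is proper. Next, $\nabla F(E)$ is the set of $s\in\Delta$ such that $\nabla G(s)$ meets $E$. The boundary of the convex set $\Delta$ is a null set, so $\nabla F(E)$ agrees up to a null set with $\{s\in\inte\Delta:\nabla G(s)\in E\}$. This is the second equality.
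\end{proof}

\section{Toric energy classes}\label{S:toric}

Adding a linear function to $F_0$ translates $P$ and $G_\f$, and affects none of our statements. So we assume that $0\in\inte P$, and fix $a,b>0$ with
$$b\|x\|\leq F_P(x)\leq a\|x\|,\qquad x\in\R^n.$$

\subsection{Toric qpsh functions}

We use the standard atlas of $X$ (see \cite{Del88,Ful93,Gui94}). Given a vertex $v$ of $P$, number the facets so that $\ell_1,\ldots,\ell_n$ vanish at $v$, and let $m_1,\ldots,m_n$ be the basis of $\Z^n$ dual to $u_1,\ldots,u_n$. The monomials $\zeta_i=z^{m_i}$ extend to coordinates on an open set $U_v\simeq\C^n$, in which $T=\{\zeta_1\cdots\zeta_n\neq0\}$. These charts cover $X$, and their centers $p_v$ are the fixed points of the torus action. The function $\rho_v=F_0\circ L-\langle L,v\rangle$ extends to a smooth potential of $\omega$ on $U_v$.

For $z\in T$ we write $x=L(z)$ and $y_i=\log|\zeta_i|=\langle x,m_i\rangle$. Since $s-v=\sum_{i\leq n}\ell_i(s)m_i$, we have
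\begin{equation}\label{e:pair}
\langle x,s-v\rangle=\sum_{i=1}^n\ell_i(s)\,y_i.
\end{equation}

Given $z\in T$, choose a vertex $v$ with $F_P(x)=\langle x,v\rangle$. The edges of $P$ at $v$ have directions $m_i$, so all $y_i\leq0$. Thus $z$ lies in the closed unit polydisc of $U_v$, and $F_0(x)-F_P(x)=\rho_v(z)$. It follows that these finitely many compact polydiscs cover $X$, and that
\begin{equation}\label{e:F0}
F_0-F_P\ \text{ is bounded on }\R^n.
\end{equation}

\begin{proof}[Proof of Proposition A]
The function $(F-F_0)\circ L$ is $\omega$-psh on $T$. It has an $\omega$-psh extension across the analytic set $X\setminus T$ if and only if it is bounded above. So $(i)\Leftrightarrow(ii)$ by \eqref{e:F0}. The Legendre transform of $F_P$ is infinite outside $P$, whence $(ii)\Rightarrow(iii)$. The inclusion $\nabla F(\R^n)\subset\Delta$ gives $(iii)\Rightarrow(iv)$. Finally, if $s\in\nabla F(x)$ lies in $P$, then $F(x)-F(0)\leq\langle x,s\rangle\leq F_P(x)$, so $(iv)\Rightarrow(ii)$.
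\end{proof}

\subsection{The class $\E_{tor}(X,\omega)$}

Let $\f\in PSH_{tor}(X,\omega)$. By Proposition A, $\Delta_\f=\{G_\f<+\infty\}$ is a convex subset of $P$.

The measures defining $\mu_\f$ do not charge $X\setminus T$, so neither does $\mu_\f$. Since $\f$ is finite and continuous on $T$, the sets $T\cap\{\f>-j\}$ are open and exhaust $T$. Hence $\mu_\f=(dd^cF_\f\circ L)^n$ on $T$. By Lemma \ref{L:push}, for every Borel function $\chi\geq0$ on $\R^n$,
\begin{equation}\label{e:push}
\int_X\chi\circ L\,d\mu_\f=\int_{\R^n}\chi\,MA_\R(F_\f)=n!\int_{\inte\Delta_\f}\chi(\nabla G_\f)\,dV.
\end{equation}

\begin{proof}[Proof of Theorem B]
By \eqref{e:push}, both $\mu_\f$ and $MA_\R(F_\f)$ have mass $n!\vol(\Delta_\f)$. For $\f=0$ we have $\Delta_\f=P$ by \eqref{e:F0}, so $\int_X\omega^n=n!\vol(P)$. A convex subset of $P$ has the same volume as $P$ if and only if it is dense in $P$, and if and only if it contains $\inte P$. Therefore $(i)$, $(ii)$ and $(iii)$ are all equivalent to $\overline{\Delta_\f}=P$.

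\smallskip
$(ii)\Rightarrow(iv)$. For $0<\delta<1$, $G_\f$ has a finite upper bound $M_\delta$ on the compact set $(1-\delta)P\subset\inte P$. Hence $F_\f\geq(1-\delta)F_P-M_\delta$, and \eqref{e:F0} gives $\f\geq-\delta a\|L\|-M_\delta-C$. As $\delta$ is arbitrary and $L$ is proper, $(iv)$ follows.

\smallskip
$(iv)\Rightarrow(v)$. Let $p\in U_v$, and let $z_r$ be the point with coordinates $\zeta(p)+(r,\ldots,r)$. For small $r>0$ we have $z_r\in T$ and $\|L(z_r)\|\leq C\log(1/r)$. By $(iv)$ and the continuity of $\f$ on $T$, $\f(z_r)\geq C\e\log r-C_\e$. So $\nu(\f,p)\leq C\e$ for every $\e>0$.

\smallskip
$(v)\Rightarrow(vi)$ is trivial.

\smallskip
$(vi)\Rightarrow(ii)$. If $(ii)$ fails, the closed convex set $\overline{\Delta_\f}\neq P$ misses some vertex $v$. The function $\ell_1+\cdots+\ell_n$ is positive on $P\setminus\{v\}$, so it is at least some $c>0$ on $\Delta_\f$. Using \eqref{e:pair} and $G_\f\geq-F_\f(0)$, we get in the unit polydisc of $U_v$
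$$\rho_v+\f=\sup_{s\in\Delta_\f}\Big(\sum_{i=1}^n\ell_i(s)y_i-G_\f(s)\Big)\leq c\max_i\log|\zeta_i|+F_\f(0).$$
This inequality between psh functions holds on $T$, hence on the whole polydisc. Thus $\nu(\f,p_v)\geq c>0$.
\end{proof}

\section{Higher regularity}\label{S:reg}

\subsection{Log-Lipschitz Legendre transforms}

The key estimate holds on any convex body.

\begin{Proposition}\label{P:chain}
Let $P\subset\R^n$ be a convex body of diameter $D$, and let $G:P\to\R\cup\{+\infty\}$ be convex, lower semicontinuous, and finite on $\inte P$. Suppose that, for some $\e>0$,
$$M:=\frac1{\vol(P)}\int_Pe^{\e\|\nabla G\|}\,dV<+\infty.$$
Then $G$ is finite on $P$ and, for $s\neq t$ in $P$,
$$|G(s)-G(t)|\leq\frac3\e\,\|s-t\|\,\log\frac{M(4D)^n}{\|s-t\|^n}.$$
\end{Proposition}

\begin{proof}
Let $s\neq t$ be points of $P$ with $G(t)<+\infty$, and put $r=\|s-t\|$. For $k\geq1$, let $P_k\subset P$ be the image of $P$ under the homothety of center $s$ and ratio $2^{-k}r/D$. The mean value of $e^{\e\|\nabla G\|}$ on $P_k$ is at most $M(2^kD/r)^n$. So $G$ is differentiable at some point $s_k\in\inte P_k$ with
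$$\e\|\nabla G(s_k)\|\leq\log\big(M(D/r)^n\big)+kn\log2.$$
Put $s_0=t$. Then $\|s_k-s\|\leq2^{-k}r$ for all $k\geq0$. Since $G$ lies above its tangent plane at $s_k$,
$$G(s_k)-G(s_{k-1})\leq\langle\nabla G(s_k),s_k-s_{k-1}\rangle\leq3r\,2^{-k}\|\nabla G(s_k)\|.$$
We sum over $k\geq1$, using $\sum2^{-k}=1$ and $\sum k2^{-k}=2$. By lower semicontinuity,
$$G(s)\leq\liminf_{k\to\infty}G(s_k)\leq G(t)+\frac{3r}\e\log\big(M(4D/r)^n\big).$$
Taking $t\in\inte P$ shows that $G$ is finite on $P$. We may then exchange $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $G=G_\f$. By Theorem B, $\inte\Delta_\f=\inte P$.

\smallskip
$(i)\Leftrightarrow(ii)$. For $\psi\in PSH_{tor}(X,\omega)$, formula \eqref{e:push} gives
$$\int_Xe^{-\e\psi}\,MA(\f)=n!\int_Pe^{\e(F_0-F_\psi)(\nabla G)}\,dV.$$
By Proposition A we may take $F_\psi=0$, and $F_0(x)\geq b\|x\|-C$ by \eqref{e:F0}. So $(i)$ implies $(ii)$, with $b\e$ in place of $\e$. Conversely, any $F_\psi$ has a subgradient at $0$, which lies in $P$. Hence $F_\psi(x)\geq F_\psi(0)-a\|x\|$, and $F_0-F_\psi\leq2a\|x\|+C_\psi$. So $(ii)$ implies $(i)$, with $\e/(2a)$ in place of $\e$.

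\smallskip
$(ii)\Rightarrow(iii)$. This is Proposition \ref{P:chain}.

\smallskip
$(iii)\Rightarrow(iv)$. Let $G$ be differentiable at $s\in\inte P$, let $\delta=\dist(s,\partial P)$, and let $\xi$ be a unit vector with $\langle\nabla G(s),\xi\rangle=\|\nabla G(s)\|$. Then $s+\delta\xi\in P$ and
$$\delta\|\nabla G(s)\|\leq G(s+\delta\xi)-G(s)\leq C\delta\log(C/\delta).$$

$(iv)\Rightarrow(ii)$. For $\e=1/(2C)$ we have, almost everywhere,
$$e^{\e\|\nabla G\|}\leq C^{1/2}\dist(\cdot,\partial P)^{-1/2}\leq C'\sum_{i=1}^d\ell_i^{-1/2},$$
and the last function is integrable on $P$.
\end{proof}

\subsection{H\"older continuous toric functions}

\begin{proof}[Proof of Theorem D]
If an $\omega$-psh function $\f$ is H\"older continuous, then by \cite{DNS10} there is $\e>0$ such that $e^{-\e\psi}\in L^1(MA(\f))$ for every $\omega$-psh function $\psi$. This contains condition $(i)$ of Theorem C.

Conversely, let $G=G_\f$ be Log-Lipschitz with constant $C\geq1$. Fix a vertex $v$ and an index $i\leq n$. Consider a point of $T$ with $y_1,\ldots,y_n\leq1$, and let $s\in\nabla F_\f(x)\subset P$. We claim that
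\begin{equation}\label{e:slope}
\sigma:=\ell_i(s)\leq Ae^{\alpha y_i},
\end{equation}
where $A>0$ and $0<\alpha\leq1$ depend only on $C$ and $P$.

We may assume $\sigma>0$. Write $s=\sum_wc_ww$ as a convex combination of the vertices. Replacing by $v$ each vertex $w$ with $\ell_i(w)>0$, we obtain a point $s'\in P$ with
$$s-s'=\sum_{\ell_i(w)>0}c_w(w-v),\qquad\ell_i(s')=0.$$
Since $\sigma=\sum_wc_w\ell_i(w)$, there is $K\geq1$, depending only on $P$, such that
$$\sigma/K\leq\|s-s'\|\leq K\sigma,\qquad0\leq\ell_j(s)-\ell_j(s')\leq K\sigma\quad(1\leq j\leq n).$$
The Log-Lipschitz bound, the relation $x\in\nabla G(s)$ and \eqref{e:pair} now give
\begin{align*}
-CK\sigma\log\frac{CK}\sigma&\leq G(s)-G(s')\leq\langle x,s-s'\rangle\\
&=\sum_{j=1}^n\big(\ell_j(s)-\ell_j(s')\big)y_j\leq\sigma y_i+nK\sigma.
\end{align*}
Dividing by $\sigma$ proves \eqref{e:slope}, with $\alpha=1/(CK)$.

The psh function $h=\rho_v+\f$ equals $F_\f(x)-\langle x,v\rangle$ on $T$. By \eqref{e:pair}, it is a convex function of $y$ with subgradient $(\ell_1(s),\ldots,\ell_n(s))$. So in the region $y_1,\ldots,y_n\leq1$ we have $0\leq\partial h/\partial y_i\leq Ae^{\alpha y_i}$ wherever this derivative exists. Integrating in one variable at a time, we get
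$$|h(\zeta)-h(\zeta')|\leq\frac A\alpha\sum_{i=1}^n\big||\zeta_i|^\alpha-|\zeta_i'|^\alpha\big|\leq\frac A\alpha\sum_{i=1}^n|\zeta_i-\zeta_i'|^\alpha$$
whenever all $|\zeta_i|$ and $|\zeta_i'|$ lie in $(0,e)$. A psh function is the limit of its means over small balls, so the estimate holds on the whole open polydisc of radius $e$. These polydiscs cover $X$ and the $\rho_v$ are smooth. Hence $\f$ is H\"older continuous.
\end{proof}

\begin{thebibliography}{DDGHKZ}

\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BB13]{BB13} R. J. Berman and B. Berndtsson, \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. (6) 22 (2013), 649--711.

\bibitem[Cia96]{Cia96} A. Cianchi, \emph{Continuity properties of functions from Orlicz-Sobolev spaces and embedding theorems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 575--608.

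\bibitem[CGSZ]{CGSZ} D. Coman, V. Guedj, S. Sahin and A. Zeriahi, \emph{Toric pluripotential theory}, Ann. Polon. Math. 123 (2019), 215--242. Numbering refers to arXiv:1804.03387.

\bibitem[Del88]{Del88} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem[DDGHKZ]{DDGHKZ} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko{\l}odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014), 619--647.

\bibitem[DNS10]{DNS10} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Exponential estimates for plurisubharmonic functions and stochastic dynamics}, J. Differential Geom. 84 (2010), 465--488.

\bibitem[Ful93]{Ful93} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[GZ07]{GZ07} V. Guedj and A. Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007), 442--482.

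\bibitem[Gue12]{Gue12} H. Guenancia, \emph{Toric plurisubharmonic functions and analytic adjoint ideal sheaves}, Math. Z. 271 (2012), 1011--1035.

\bibitem[Gui94]{Gui94} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. 40 (1994), 285--309.

\bibitem[Gut01]{Gut01} C. E. Guti\'errez, \emph{The Monge-Amp\`ere equation}, Birkh\"auser, 2001.

\bibitem[KR18]{KR18} D. Kim and A. Rashkovskii, \emph{Higher Lelong numbers and convex geometry}, arXiv:1803.07948.

\bibitem[Roc70]{Roc70} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[Xia26]{Xia26} M. Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.

\end{thebibliography}

\end{document}
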